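\documentclass[11pt, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{thmtools, thm-restate}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\Gnp}{G_{n,p}}

\declaretheorem[parent=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{claim}
\declaretheorem[sibling=theorem,style=definition]{definition}

\title{A short proof of the sparse Kouider--Lonc theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Mousset, \v{S}kori\'{c}, and Truji\'{c} showed that $k-1$ cycles suffice to
  cover the vertices of an $n$-vertex graph $G$ with minimum degree
  $(1/k+\alpha)np$, provided that
  \[
    e_G(X,Y) \leq p|X||Y| + \beta\sqrt{|X||Y|} \qquad \forall X,Y\subseteq V(G)
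  \]
  for some $\beta = o(np/\log^3 n)$. We give a short proof of this theorem,
  based on rotations of paths, which uses neither absorbers nor the regularity
  lemma. It requires only $\beta = o(np/\sqrt{\log n})$. As a consequence, the
  corresponding resilience result for the random graph $\Gnp$ holds in the
  optimal range $p \gg \log n/n$.
\end{abstract}

\maketitle

\section{Introduction}

By Dirac's theorem~\cite{dirac}, minimum degree $n/2$ forces a Hamilton cycle in
a graph on $n \geq 3$ vertices. With a smaller minimum degree, one can still ask
how many cycles, not necessarily disjoint, are needed to cover the vertices.
Kouider and Lonc gave the following answer.

\begin{theorem}[\cite{KL}]\label{thm:KL}
  For $k \geq 2$, every $n$-vertex graph of minimum degree at least $n/k$ has
  $k-1$ subgraphs, each a cycle, an edge, or a vertex, that together contain all
  of its vertices.
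\end{theorem}

Mousset, \v{S}kori\'{c}, and Truji\'{c}~\cite{MST} transferred this result to
graphs without dense spots, in the following sense.

\begin{definition}[$(p,\beta)$-sparse]
  We call $G$ \emph{$(p,\beta)$-sparse} if any two sets $X, Y \subseteq V(G)$
  satisfy
  \[
    e_G(X,Y) \leq p|X||Y| + \beta\sqrt{|X||Y|}.
  \]
\end{definition}

Their main theorem is the statement below with $\log^3 n$ in place of
$\sqrt{\log n}$. Our aim is to give a simpler proof of it, and the better bound
comes at no extra cost.

\begin{theorem}\label{thm:main}
  Given an integer $k \geq 2$ and $\alpha > 0$, there are $\eta > 0$ and $n_0$
  with the following property. If $n \geq n_0$, $p \in (0,1]$, and $\beta \leq
  \eta np/\sqrt{\log n}$, then every $(p,\beta)$-sparse graph on $n$ vertices
  with minimum degree at least $(1/k+\alpha)np$ has a vertex cover by at most
  $k-1$ cycles.
\end{theorem}

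We know of no earlier proof for general $k$ other than the one in~\cite{MST}.
The case $k=2$ concerns the local resilience of Hamiltonicity, whose study was
begun by Sudakov and Vu~\cite{SV}. In that case Dragani\'{c}, Kim, Lee,
Munh\'{a} Correia, Pavez-Sign\'{e}, and Sudakov~\cite{DKLMPS} have removed the
logarithm altogether, by a much longer argument that combines sparse regularity
with the methods of~\cite{DMMPS}.

The improved bound matters for random graphs. For $p \geq \log n/n$, the
adjacency matrix of $\Gnp$ is, with high probability (w.h.p.), within
$C_0\sqrt{np}$ of its expectation in spectral norm, where $C_0$ is an absolute
constant~\cite[Theorem~5.2]{LR}. In this event $\Gnp$ and all its subgraphs are
$(p,C_0\sqrt{np})$-sparse. Taking $C = \max\{1, (C_0/\eta)^2\}$, we obtain the
following.

\begin{theorem}\label{thm:gnp}
  Given an integer $k \geq 2$ and $\alpha > 0$, there is $C$ such that, for $p
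  \geq C\log n/n$, w.h.p.\ every spanning subgraph of $\Gnp$ with minimum degree
  at least $(1/k+\alpha)np$ has a vertex cover by at most $k-1$ cycles.
\end{theorem}

The range of $p$ is optimal up to the value of $C$, because $\Gnp$ has isolated
vertices w.h.p.\ when $p \ll \log n/n$. For $k = 2$ this is a theorem of Lee and
Sudakov~\cite{LS}. For general $k$ it was proved in~\cite{MST} when $p \gg
\log^6 n/n$, and reaching $\log n/n$ was left open there.

\subsection{Methods and techniques}

As in~\cite{MST}, we first split the graph into well-connected pieces in which
most vertices keep almost all of their neighbours. We get these from a single
minimisation. A piece with $m$ vertices must then be covered by fewer than
$km/n$ cycles, and there are two cases.

If $m \leq 2n/k$, we need a Hamilton cycle, and we find it with P\'{o}sa's
rotations~\cite{posa}. We cut a longest path into $O(\log n)$ intervals and
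rotate it repeatedly, taking \emph{all pivots of a given round from one
interval}. The resulting paths then agree on the order and direction of the
unused intervals, so the two ends can be rotated independently. Once both sets
of ends are large, the usual pigeonhole proof of Dirac's theorem closes a cycle.
Keeping track of unbroken intervals is a well-established idea; see Krivelevich
and Sudakov~\cite{KS}, Hefetz, Krivelevich, and Szab\'{o}~\cite{HKS},
and~\cite{LS, SV}. The closest argument is that of Glock, Munh\'{a} Correia, and
Sudakov~\cite{GMS}, who also begin by moving the ends to vertices with
well-spread neighbourhoods and also construct two independent sets of ends. They
finish with an edge between these sets, which need not exist in our setting.

If $m > 2n/k$, we have at least two cycles at our disposal. Following~\cite{MST},
we cover the piece by path forests and join the paths of each forest through a
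random reservoir, using a theorem of Haxell~\cite{haxell}. However, nothing has
to be absorbed: we use two reservoirs, and each is covered by the cycles that are
closed through the other. The forests come from an extremal choice and a single
rotation (rotations of forests are studied in depth in~\cite{DMMPS}). The
connectivity of the reservoirs comes from a fingerprint argument in the style of
Kleitman and Winston~\cite{KW}. DeBiasio~\cite{debiasio} has used fingerprints
for a similar purpose in dense digraphs, and another approach to such sampling
questions is developed in~\cite{CHS}.

Thus we dispense with the absorbers and their matching template, with both
applications of the sparse regularity lemma, with the bootstrapping step, and
with Theorem~\ref{thm:KL} itself, all of which are needed in~\cite{MST}. The
proof of Theorem~\ref{thm:main} quotes only Chernoff's inequality and Haxell's
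theorem.

\subsection{Organisation of the paper}

Section~\ref{sec:prelim} fixes the constants and collects the tools.
Section~\ref{sec:main} states four lemmas and derives Theorem~\ref{thm:main} from
them. They are proved, independently of one another, in
Sections~\ref{sec:partition}--\ref{sec:connect}.

\subsection{Notation}

We write $e_G(X,Y)$ for the number of pairs $(x,y) \in X \times Y$ with $xy \in
E(G)$, and $N_G(X)$ for the set of vertices with a neighbour in $X$, which may
intersect $X$. A \emph{path forest} is a union of vertex-disjoint paths. A single
vertex counts as a path whose two ends coincide. Logarithms without a subscript
are natural.

\section{Expansion and other preliminaries}\label{sec:prelim}

The following setting is in force from now on. Given $k$ and $\alpha$, fix $\eps
\leq \min\{\alpha, 1/k^2\}/100$ such that $1/\eps$ is a positive integer; in
particular, $\eps \leq 1/400$. Let $n$ be sufficiently large in terms of $\eps$
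and $k$, let $p \in (0,1]$, and set
\[
  d = np, \qquad L = \lceil \log_2 n \rceil, \qquad K = \eps^{-12}, \qquad
  \beta = \frac{\eps^9 d}{\sqrt L}, \qquad
  t = \Big\lfloor \frac{\eps^{10} n}{L} \Big\rfloor, \qquad
  q = \Big\lceil \frac nk \Big\rceil.
\]
Let $G$ be a $(p,\beta)$-sparse graph on $n$ vertices with $\delta(G) \geq (1/k +
100\eps)d$. Every graph as in Theorem~\ref{thm:main} with $\eta = \eps^{10}$ has
these properties, so it suffices to cover $G$.

\begin{lemma}\label{lem:expansion}
  If $A, Y \subseteq V(G)$, $A \neq \varnothing$, and $e_G(A,Y) \geq \theta
  d|A|$, then
  \[
    |Y| \geq \min\{(\theta - \eps^3)n,\ KL|A|\}.
  \]
\end{lemma}
\begin{proof}
  Sparseness gives $\theta n \leq |Y| + (\beta/p)\sqrt{|Y|/|A|}$. If $|Y| <
  KL|A|$, then the last term is at most $\eps^3 n$.
\end{proof}

Taking for $A$ a single vertex and for $Y$ a set of $\lceil d/k \rceil$ of its
neighbours, we get $\lceil d/k \rceil \geq KL$, and hence
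\begin{equation}\label{eq:d}
  d \geq KL.
\end{equation}
The next lemma is a standard cleaning step.

\begin{lemma}\label{lem:cleaning}
  Let $P$ be a path in $G$, possibly with no edges, and write $B^* = B \cup
  N_P(B)$ for $B \subseteq V(G)$. Every set $Z$ of at most $3\eps^3 n$ vertices
  is contained in a set $B$ with $|B| \leq 2|Z|$ such that each vertex outside
  $B$ has fewer than $\eps^2 d$ neighbours in $B^*$.
\end{lemma}
\begin{proof}
  Assume $Z \neq \varnothing$. Start with $B = Z$ and add offending vertices one
  at a time. Suppose that at some point we have added a set $A$ of $|Z|$
  vertices. Each of them has at least $\eps^2 d$ neighbours in $(Z \cup A)^*$.
  This set has size at most $6|A| \leq 18\eps^3 n$, which contradicts
  Lemma~\ref{lem:expansion}.
\end{proof}

\subsection{Concentration and matchings in hypergraphs}

Chernoff's inequality says that a binomial random variable with mean $\mu$ is at
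most $\mu/2$ with probability at most $e^{-\mu/8}$, and at least $2\mu$ with
probability at most $e^{-\mu/3}$. We use Haxell's theorem in the following form.

\begin{theorem}[Haxell~\cite{haxell}]\label{thm:haxell}
  Let $\cF_1, \dotsc, \cF_s$ be families of $\ell$-element subsets of a set $R$.
  Suppose that, for every non-empty $J \subseteq \{1, \dotsc, s\}$ and every $Z
  \subseteq R$ with $|Z| \leq (2\ell-1)(|J|-1)$, some member of $\bigcup_{i \in
  J} \cF_i$ is disjoint from $Z$. Then there are pairwise disjoint sets $E_1 \in
  \cF_1, \dotsc, E_s \in \cF_s$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We begin by describing the subgraphs into which $G$ is split.

\begin{definition}[Piece]
  An induced subgraph $H$ of $G$, with vertex set $V$, is a \emph{piece} if
  \begin{enumerate}[label=(H\arabic*), leftmargin=3em]
    \item\label{H1} $|V| > n/k$ and $\delta(H) \geq 100\eps d$,
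    \item\label{H2} at most $2\eps^3 n$ vertices of $H$, which we call
      \emph{exceptional}, have degree less than $(1/k + 99\eps)d$ in $H$, and
    \item\label{H3} $e_H(S, V \setminus S) \geq \eps^6 nd$ for every $S \subseteq
      V$ with $|S|, |V \setminus S| \geq \eps^2 n$.
  \end{enumerate}
\end{definition}

\begin{restatable}[Partitioning Lemma]{lemma}{partitioning}\label{lem:partition}
  There is a partition of $V(G)$ in which every part induces a piece.
\end{restatable}

Small pieces are handled by the next lemma.

\begin{restatable}[Rotation Lemma]{lemma}{rotationlemma}\label{lem:rotation}
  Every piece with at most $2n/k$ vertices has a Hamilton cycle.
\end{restatable}

For large pieces we need two more lemmas. Given a piece $H$ and $R \subseteq
V(H)$, call a set \emph{$R$-coverable} if it is contained in the vertex set of a
path forest in $H - R$ with at most $t$ paths.

\begin{restatable}[Forest Lemma]{lemma}{forestlemma}\label{lem:forest}
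  Let $H$ be a piece and let $R \subseteq V(H)$ have size at most $2\eps n$.
  \begin{enumerate}[(i)]
    \item Every subset of $V(H) \setminus R$ of size at most $q$ is
      $R$-coverable.
    \item Every inclusion-maximal $R$-coverable set is equal to $V(H) \setminus
      R$ or has size at least $2q$.
  \end{enumerate}
\end{restatable}

\begin{restatable}[Connecting Lemma]{lemma}{connecting}\label{lem:connect}
  Every piece $H$ contains disjoint sets $R_1$ and $R_2$, each of at most $2\eps
  n$ vertices, such that every $R_1$-coverable or $R_2$-coverable set of size at
  least two lies on a cycle of $H$.
\end{restatable}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $H$ be a piece with vertex set $V$, and let $h = \lceil k|V|/n \rceil - 1$.
  We show that $h$ cycles suffice to cover $V$. Since $h < k|V|/n$, summing over
  the pieces given by Lemma~\ref{lem:partition} then yields a cover of $G$ by
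  fewer than $k$ cycles.

  We have $h \geq 1$ by~\ref{H1}, and the case $h = 1$ is
  Lemma~\ref{lem:rotation}. So let $h \geq 2$, in which case $2n/k < |V| \leq
  (h+1)q$. Take $R_1$ and $R_2$ from Lemma~\ref{lem:connect}. By
  Lemma~\ref{lem:forest}(i) the set $R_2$ is $R_1$-coverable, so it extends to a
  maximal $R_1$-coverable set $X_1$. The set $V \setminus X_1$ avoids $R_2$, and
  Lemma~\ref{lem:forest}(ii) gives
  \[
    |V \setminus X_1| \leq \max\{|R_1|,\ |V| - 2q\} \leq (h-1)q.
  \]
  As $|V \setminus R_2| \geq q$, we can cover $V \setminus X_1$ by sets $X_2,
  \dotsc, X_h \subseteq V \setminus R_2$ of size $q$. These are $R_2$-coverable
  by Lemma~\ref{lem:forest}(i). By Lemma~\ref{lem:connect}, each of $X_1, \dotsc,
  X_h$ lies on a cycle.
\end{proof}

\section{The Partitioning Lemma}\label{sec:partition}

\partitioning*

\begin{proof}
  Among all partitions $V(G) = V_1 \cup \dotsb \cup V_r$ into any number of parts
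  of size at least $\eps^2 n$, choose one that minimises
  \[
    \sum_{i<j} e_G(V_i,V_j) - r\eps^6 nd.
  \]
  Splitting a part cannot decrease this quantity, so each $G[V_i]$
  satisfies~\ref{H3}. Comparison with the partition into one part shows that at
  most $r\eps^6 nd \leq \eps^4 nd$ edges join different parts. Hence at most
  $2\eps^3 n$ vertices have $\eps d$ or more neighbours outside their own part,
  which gives~\ref{H2}.

  Each $V_i$ therefore contains at least $\eps^2 n/2$ vertices with at least
  $(1/k + 99\eps)d$ neighbours in $V_i$, and Lemma~\ref{lem:expansion} yields
  $|V_i| > n/k$. It follows that $r < k$, and that moving one vertex to another
  part leaves all parts of size at least $\eps^2 n$. By minimality, no vertex has
  more neighbours in another part than in its own. Thus $\delta(G[V_i]) \geq
  \delta(G)/r \geq d/k^2 \geq 100\eps d$, which proves~\ref{H1}.
\end{proof}

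\section{The Rotation Lemma}\label{sec:rotation}

Let $Q = a \dots y^- y \dots a'$ be a path and let $ay$ be an edge. Replacing
$y^-y$ by $ay$ turns $Q$ into the path $y^- \dots a\, y \dots a'$ on the same
vertices. This is the \emph{rotation} with \emph{pivot} $y$ that fixes $a'$. It
reverses the part of $Q$ before $y$ and leaves the rest unchanged.

\rotationlemma*

\begin{proof}
  Let $H$ be such a piece. By~\ref{H1} and Lemma~\ref{lem:expansion}, each
  component of $H$ has at least $99\eps n$ vertices, so $H$ is connected
  by~\ref{H3}. Let $P$ be a longest path in $H$. It is enough to find a cycle
  with vertex set $V(P)$: if this cycle were not spanning, connectivity would
  give a longer path. Call a path in $H$ \emph{full} if its vertex set is $V(P)$.
  By maximality, the ends of a full path have all their $H$-neighbours in $V(P)$.

  Let $M = L/\eps^2$. By~\ref{H1} and~\eqref{eq:d}, $P$ has more than $M$
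  vertices. Cut it into $M$ vertex-disjoint subpaths, called \emph{intervals},
  with at most $2n/M$ vertices each.

  \subsubsection*{Step 1: the vertices to avoid}

  Let $D$ be the set of vertices that have at least $\eps d$ neighbours in the
  union of some $4L$ intervals. Fix such a choice of intervals for each vertex of
  $D$, and let $D_I$ be the set of vertices for which the interval $I$ was
  chosen. Then $\sum_I |D_I| = 4L|D|$, so sparseness and the Cauchy--Schwarz
  inequality give
  \[
    \eps d|D| \leq \sum_I e_G(D_I, I)
    \leq p \cdot \frac{2n}{M} \cdot 4L|D| + \beta\sqrt{4L|D|n}
    = 8\eps^2 d|D| + 2\eps^9 d\sqrt{|D|n}.
  \]
  Hence $|D| \leq 16\eps^{16} n$. Let $Z$ consist of $D$, the exceptional
  vertices of $H$, and the ends of all intervals. Then $|Z| \leq 3\eps^3 n$. Let
  $B \supseteq Z$ be the set given by Lemma~\ref{lem:cleaning} for the path $P$.

  \subsubsection*{Step 2: moving the ends out of $B$}

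  This is P\'{o}sa's argument. Let $Q$ be a full path with ends $u$ and $v$. Let
  $S_i$ be the set of ends other than $v$ of the paths obtained from $Q$ by at
  most $i$ rotations fixing $v$; thus $S_0 = \{u\}$. The edge deleted in a
  rotation contains the new end, so all these paths retain every edge of $Q$ that
  is disjoint from $S_i$.

  Suppose that $x \in S_i$ has an $H$-neighbour $y \notin S_i \cup N_Q(S_i)$.
  Then $y$ has the same neighbours on the path ending in $x$ as it has on $Q$,
  and the rotation with pivot $y$ puts one of them into $S_{i+1}$. This shows
  that $N_H(S_i) \subseteq S_i \cup N_Q(S_{i+1})$. By~\ref{H1} and
  Lemma~\ref{lem:expansion},
  \[
    |S_{i+1}| \geq |N_H(S_i)|/3 \geq \min\{33\eps n,\ 2|S_i|\}.
  \]
  Therefore $|S_L| \geq 33\eps n > |B|$, and at most $L$ rotations fixing $v$
  move the other end out of $B$.

  Applying this to the two ends of $P$ in turn, we obtain a full path that has
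  both ends outside $B$ and contains all but at most $2L$ intervals as subpaths.

  \subsubsection*{Step 3: rotating the two ends independently}

  A \emph{frame} consists of non-empty sets $A, A' \subseteq V(P) \setminus B$
  and an ordered list of distinct intervals, each with a direction, such that for
  \emph{all} $a \in A$ and $a' \in A'$ some full path from $a$ to $a'$ traverses
  the listed intervals in the given order and directions. Step~2 provides a frame
  with $|A| = |A'| = 1$ whose list omits at most $2L$ intervals.

  Consider any frame that omits at most $4L$ intervals. Let $Y$ be the set of
  vertices of $N_H(A) \setminus B^*$ that lie in listed intervals. As $A$ avoids
  $B$, each vertex of $A$ has at least $(1/k + 99\eps)d$ neighbours in $V(P)$. Of
  these, fewer than $\eps d$ lie in omitted intervals and fewer than $\eps^2 d$
  lie in $B^*$. Lemma~\ref{lem:expansion} thus gives
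  \begin{equation}\label{eq:frame}
    |Y| \geq \min\{(1/k + 97\eps)n,\ KL|A|\}.
  \end{equation}
  Since $Y$ avoids $B^*$, each $y \in Y$ is an inner vertex of its interval, and
  its predecessor $y^-$ in the listed direction is not in $B$.

  Choose a listed interval $I$ with $|Y \cap I| \geq |Y|/M$. Given $y \in Y \cap
  I$ and $a' \in A'$, pick a neighbour $a \in A$ of $y$, take the path from $a$
  to $a'$ provided by the frame, and rotate it with pivot $y$. The result is a
  full path from $y^-$ to $a'$. On it, the intervals listed before $I$ have their
  order and directions reversed, and those listed after $I$ are unchanged. This
  description does not depend on $y$, $a$, or $a'$. We thus obtain a new frame,
  with $I$ removed from the list, with the same set $A'$, and with $A$ replaced
  by $\{y^- : y \in Y \cap I\}$. By~\eqref{eq:frame} and $KL \geq 2M$, the latter
  set has size at least
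  \[
    \min\{n/(kM),\ 2|A|\}.
  \]

  Perform this operation $L$ times, and then $L$ more times with the roles of $A$
  and $A'$ exchanged. We arrive at a frame that omits at most $4L$ intervals and
  has $|A|, |A'| \geq n/(kM)$.

  \subsubsection*{Step 4: closing the cycle}

  In this frame $KL|A|, KL|A'| > n$. So~\eqref{eq:frame} gives $|Y| > n/k$ and,
  by symmetry, $|N_H(A')| > n/k$. The sets $\{y^- : y \in Y\}$ and $N_H(A')$ lie
  in $V(P)$, which has size at most $2n/k$, so they intersect. Hence there are $y
  \in Y$, $a \in A$, and $a' \in A'$ such that $ay$ and $a'y^-$ are edges. The
  frame provides a full path $a \dots y^- y \dots a'$, and $a \dots y^- a' \dots
  y\, a$ is a cycle with vertex set $V(P)$.
\end{proof}

\section{The Forest Lemma}\label{sec:forest}

\forestlemma*

\begin{proof}
  Suppose that $X$ is $R$-coverable but $X \cup \{x\}$ is not, where $x \in V(H)
  \setminus R$. We show that $|X| \geq q$ and that $X$ lies in an $R$-coverable
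  set of size at least $2q$. The first assertion gives~(i), by adding vertices
  one at a time to the empty set, and the second gives~(ii).

  Every path forest in $H - R$ that covers $X$ has at least $t$ paths, since
  otherwise we could add $x$ to it. Among those with exactly $t$ paths, choose
  $F$ with the fewest vertices and, subject to this, with the fewest exceptional
  ends, counting two ends for each path. Direct the paths of $F$, and let $A$ be
  the set of their last vertices.

  Choose $A' \subseteq A$ with $|A'| \geq t/2$ such that either all vertices of
  $A'$ are exceptional or none is. Put $\theta = 100\eps$ in the first case and
  $\theta = 1/k + 99\eps$ in the second, so that all vertices of $A'$ have degree
  at least $\theta d$ in $H$. Let $Y_0$ be the set of vertices of $H$ with at
  least three neighbours in $A'$. By~\eqref{eq:d} we have $d|A'| \geq KL|A'| \geq
  2n/\eps$, and so
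  \[
    e_H(A',Y_0) \geq \theta d|A'| - 2n \geq (\theta - \eps)d|A'|.
  \]
  Lemma~\ref{lem:expansion} gives $|Y_0| \geq (\theta - 2\eps)n$. Hence $Y = Y_0
  \setminus (R \cup A)$ has size at least $(\theta - 5\eps)n$.

  Let $y \in Y$. Then $y \in V(F)$, since otherwise we could use $y$ to join two
  paths of $F$. As $y \notin A$, it has a successor $y^+$ in $F$. Pick a
  neighbour $a \in A'$ of $y$ that is not on the path containing $y$, and let
  $F_y$ be obtained from $F$ by replacing the edge $yy^+$ with $ya$. This is a
  forest of $t$ paths on the same vertices, and its ends are those of $F$ with
  $a$ replaced by $y^+$. We draw two conclusions.
  \begin{itemize}
    \item We have $y^+ \in X$. Otherwise, deleting $y^+$ from $F_y$ would
      contradict the choice of $F$.
    \item We have $y^+ \notin Y$. Otherwise, $y^+$ has a neighbour $a' \in A'$
      whose path in $F$ contains neither $y$ nor $a$, and adding $y^+a'$ to $F_y$
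      covers $X$ by $t-1$ paths.
  \end{itemize}
  Thus $Y^+ = \{y^+ : y \in Y\}$ is a subset of $X$ of size $|Y|$ that is
  disjoint from $Y$.

  If the vertices of $A'$ were exceptional, then $|Y^+| \geq 95\eps n$
  and~\ref{H2} would give a non-exceptional $y^+ \in Y^+$, and $F_y$ would have
  fewer exceptional ends than $F$. So $\theta = 1/k + 99\eps$, and therefore $|Y|
  \geq q$. We conclude that $|X| \geq |Y^+| \geq q$ and $|V(F)| \geq |Y| + |Y^+|
  \geq 2q$.
\end{proof}

\section{The Connecting Lemma}\label{sec:connect}

\connecting*

\begin{proof}
  Write $V = V(H)$. For $S \subseteq V$, let $\partial S$ be the set of vertices
  of $S$ with at least $\eps^6 d/2$ neighbours in $V \setminus S$. Independently
  for each vertex of $V$, put it in $R_1$ with probability $\eps$, in $R_2$ with
  probability $\eps$, and in neither set otherwise. W.h.p.\ both sets $R \in
  \{R_1, R_2\}$ satisfy the following:
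  \begin{enumerate}[label=(R\arabic*), leftmargin=3em]
    \item\label{R1} $|R| \leq 2\eps n$, and every vertex of $H$ has at least
      $3\eps^2 d$ neighbours in $R$;
    \item\label{R2} if $S = N_H(T)$ for some $T \subseteq V$ with $|T| \leq
      2n/(\eps^6 d)$, and $|\partial S| \geq \eps^6 n/4$, then $|R \cap \partial
      S| \geq \eps^7 n/8$.
  \end{enumerate}
  Indeed,~\ref{R1} follows from~\ref{H1}, \eqref{eq:d}, Chernoff's inequality,
  and the union bound. For~\ref{R2}, there are $e^{o(n)}$ choices of $T$
  by~\eqref{eq:d}, and each fails with probability at most $e^{-\eps^7 n/32}$.
  Fix such sets, let $R$ be either of them, and put $\ell = 3L/\eps^2$.

  \begin{claim}\label{cl:diameter}
    Let $U \subseteq R$ satisfy $|R \setminus U| < \eps^7 n/8$ and $\delta(H[U])
    \geq 2\eps^2 d$. Then $|U| \geq \eps^2 n$, and any two vertices of $U$ are
    joined by a path in $H[U]$ with at most $\ell$ vertices.
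  \end{claim}
  \begin{proof}
    By Lemma~\ref{lem:expansion}, every non-empty $A \subseteq U$ has at least
    $\min\{\eps^2 n, 2|A|\}$ neighbours in $U$. Hence every ball of radius $L$ in
    $H[U]$ has at least $\eps^2 n$ vertices. On a shortest path, the balls around
    every $(2L+1)$-st vertex are disjoint, so such a path has at most
    $(2L+1)/\eps^2 \leq \ell$ vertices. It remains to show that $H[U]$ is
    connected.

    Suppose that $W$ and $W'$ are the vertex sets of two different components;
    both have size at least $\eps^2 n$. Let $T \subseteq W$ be maximal subject to
    $|N_H(T)| \geq \eps^6 d|T|/2$, and let $S = N_H(T)$. Then $|T| \leq
    2n/(\eps^6 d)$ and $S \cap U \subseteq W$. By maximality, every vertex of $W$
    has fewer than $\eps^6 d/2$ neighbours in $V \setminus S$. In particular,
    \begin{equation}\label{eq:boundary}
      U \cap \partial S = \varnothing.
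    \end{equation}
    Moreover, every vertex of $W$ has at least $(2\eps^2 - \eps^6)d$ neighbours
    in $S$, so $|S| \geq \eps^2 n$ by Lemma~\ref{lem:expansion}. Also $|V
    \setminus S| \geq |W'| \geq \eps^2 n$. Now~\ref{H3} and sparseness give
    \[
      \eps^6 nd \leq e_H(S, V \setminus S)
      \leq \eps^6 nd/2 + e_H(\partial S, V)
      \leq \eps^6 nd/2 + d|\partial S| + \beta n,
    \]
    whence $|\partial S| \geq \eps^6 n/4$. By~\ref{R2} we have $|R \cap \partial
    S| > |R \setminus U|$, contradicting~\eqref{eq:boundary}.
  \end{proof}

  Consider a path forest in $H - R$ with at least two vertices and with paths
  $P_1, \dotsc, P_s$, where $s \leq t$. Direct the paths, and let $x_i$ be the
  last vertex of $P_i$ and $y_i$ the first vertex of $P_{i+1}$, with indices
  modulo $s$. Let $\cF_i$ be the family of all $\ell$-element subsets of $R$ that
  contain a path from a neighbour of $x_i$ to a neighbour of $y_i$. Pairwise
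  disjoint members of $\cF_1, \dotsc, \cF_s$ join the forest into a cycle, so it
  suffices to check the hypothesis of Theorem~\ref{thm:haxell}.

  Let $J \subseteq \{1, \dotsc, s\}$ be non-empty and let $Z \subseteq R$ have
  size at most $2\ell|J| \leq 6\eps^8 n$. Lemma~\ref{lem:cleaning}, applied with
  a path without edges, gives a set $B \supseteq Z$ with
  \[
    |B| \leq 4\ell|J| \leq 12\eps^8 n < \eps^7 n/8
  \]
  such that each vertex outside $B$ has fewer than $\eps^2 d$ neighbours in $B$.
  By~\ref{R1}, Claim~\ref{cl:diameter} applies to $U = R \setminus B$.

  Let $A$ be the set of vertices with at least $\eps^2 d$ neighbours in $B$. As
  $|B| < (\eps^2 - \eps^3)n$, Lemma~\ref{lem:expansion} gives
  \[
    |A| \leq \frac{|B|}{KL} \leq 12\eps^{10}|J| < \frac{|J|}{2}.
  \]
  No vertex belongs to more than two of the pairs $\{x_i, y_i\}$, so there is $i
  \in J$ with $x_i, y_i \notin A$. By~\ref{R1}, both $x_i$ and $y_i$ have a
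  neighbour in $U$. The claim joins these neighbours by a path in $H[U]$ with at
  most $\ell$ vertices. Any $\ell$-element subset of $U$ containing this path is
  a member of $\cF_i$ that avoids $Z$, as required.
\end{proof}

\end{document}
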